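# Near-Quadratic Memory Lower Bounds for Non-Gaussian Component Analysis via Smoothed Likelihood Ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

In non-Gaussian component analysis, we observe samples in $\mathbb R^d$ that are standard Gaussian except along one hidden direction, where they follow a known law $A$. About $d$ samples suffice to detect this direction if we can store them, which takes about $d^2$ bits. When $A$ matches the first $k-1$ Gaussian moments, known tests with small memory use about $d^{k/2}$ samples. The best previous lower bound for one pass over $N$ samples is $d^2/N^{4/k}$ bits, and it applies only to a restricted family of laws $A$.

We show that for every $k\ge7$ and **every** such $A$ with finite $\chi^2$-divergence, a one-pass algorithm needs either $d^{2-4/(k-2)-o(1)}$ bits or more than $d^{k/2-3}$ samples. Thus (1) the standard hypothesis for statistical query hardness already forces a memory–sample tradeoff, and (2) for large $k$, essentially nothing lies between the two known algorithms. The proof controls the likelihood ratio of the memory state both before and after Gaussian smoothing of the hidden direction.

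## 1 Introduction

Non-Gaussian component analysis (NGCA) underlies many hardness results in high-dimensional statistics. Fix a distribution $A$ on $\mathbb R$. For a unit vector $\theta\in\mathbb R^d$, let $P_\theta$ be the distribution that equals $A$ along $\theta$ and is an independent standard Gaussian on $\theta^\perp$. Given $N$ i.i.d. samples, we must decide whether they come from $\mathcal N(0,I_d)$ or from some $P_\theta$.

The standard theory makes the following assumption, where $\gamma$ is the standard Gaussian measure.

> **(H)** The moments of $A$ of orders $1,\dots,k-1$ equal those of $\gamma$, and $A$ has a density $g$ with respect to $\gamma$ satisfying $\|g\|_{L^2(\gamma)}\le\chi$.

Under (H), Diakonikolas, Kane and Stewart (2017) showed that a statistical query (SQ) algorithm needs either exponentially many queries or the accuracy of $d^{\Omega(k)}$ samples. This gives SQ hardness for Gaussian mixtures, robust estimation and many other tasks.

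An SQ algorithm, however, never sees an individual sample. We would like a lower bound for algorithms that process each sample arbitrarily and are limited only by their memory. Two such algorithms are standard for a fixed $A\neq\gamma$ (see Appendix B):

- Store $O(d\log d)$ samples in $O(d^2\log^2d)$ bits, and search over directions.
- If $k$ is even and the $k$-th moment of $A$ is not Gaussian, average a polynomial of $\|x\|^2$ over $O(d^{k/2})$ samples, using $O(\log d)$ bits.

Pensia, Gupta, Verchand, Sharan and Vedantam (2026) recently asked whether SQ-hard tasks, and NGCA in particular, exhibit memory–sample tradeoffs. They answered this for a restricted family. For even $k$, they show that one pass requires $\Omega(d^2/N^{4/k})$ bits, provided that $g$ is bounded and
$$\sup_z\ \mathbb E_{G\sim\gamma}\,g\big(sz+\sqrt{1-s^2}\,G\big)\le1+O(s^k)\qquad\text{for }0\le s\le1/\sqrt2. \tag{1}$$

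This leaves two gaps. First, taking $z=t/s$ and $s\to0$ in (1) gives $\mathbb E_{\xi\sim A}e^{t\xi}\le e^{t^2/2}$. This fails whenever the first mismatched moment has odd order or exceeds its Gaussian value. Second, the bound decays with $N$. It is only linear in $d$ at $N=d^{k/4}$, the square root of the sample size used by the small-memory test.

**Measuring progress after smoothing.** We explain informally why the decay arises. Lower bounds of this kind track how much information the memory holds about $\theta$. Consider two memory states that each hold about $n\ll d$ nats:

- The first stores $n$ samples. This costs about $nd$ bits and gives almost no help in processing later samples.
- The second stores a unit vector $u$ with $\langle u,\theta\rangle^2=n/d$. Projecting onto $u$ then solves the problem with about $(d/n)^k$ further samples.

An argument that treats these states alike must stop at $n\approx d/N^{1/k}$, so its memory bound decays with $N$.

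Smoothing separates the two states. Let $Y=\sqrt{\rho d}\,\theta+Z$, where $Z$ is a standard Gaussian vector and $\rho$ is small. The second state holds about $n\rho$ nats about $Y$, while the first holds only about $n\rho^k$. We will therefore allow the memory a great deal of information about $\theta$, but almost none about $Y$.

**Our results.** Our main result assumes only (H), and its memory bound stays fixed as $N$ grows.

**Theorem 1.1 (Near-quadratic memory).** *Let $A$ satisfy (H) with $k\ge7$, let $\varepsilon>0$, and let $d$ be sufficiently large. No one-pass algorithm with*
$$B\le d^{\,2-\frac4{k-2}-\varepsilon}\ \text{ bits}\qquad\text{and}\qquad N\le d^{\,\frac k2-3}\ \text{ samples}$$
*distinguishes $\mathcal N(0,I_d)$ from $\{P_\theta\}$ with advantage greater than $2/\sqrt d$.*

By the two algorithms above, the memory exponent is within $4/(k-2)$ of the best possible, and for even $k$ the sample exponent is within $3$ of the best possible. For example, take $k=100$ and $N=d^{25}$. The earlier bound is $d$ bits, under (1). Ours exceeds $d^{1.95}$ bits, and continues to hold up to $N=d^{47}$.

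Theorem 1.1 is the case $r=2/(k-2)$, with $\varepsilon\le r$, of a more general tradeoff that also covers estimation.

**Theorem 1.2 (Memory–sample tradeoff).** *Let $A$ satisfy (H) with $k\ge7$. Let $0<r\le\frac2{k-2}$, $\varepsilon>0$ and $d\ge d_0(k,\chi,r,\varepsilon)$. Draw $\theta$ uniformly from $\{\pm d^{-1/2}\}^d$, and consider any one-pass algorithm with*
$$B\le d^{\,1+\frac{r(k-6)}2-\varepsilon},\qquad N\le d^{\,\frac k2-1-r(k-3)-\varepsilon}.$$

1. *The laws of its output on samples from $P_\theta$ (averaged over $\theta$) and on samples from $\mathcal N(0,I_d)$ are within $2/\sqrt d$ in total variation.*
2. *If it outputs a unit vector $\hat\theta$, then $\langle\hat\theta,\theta\rangle^2\le d^{-1+r+\varepsilon}$ with probability at least $1-2/\sqrt d$.*

Taking $r$ small shows that polynomially superlinear memory is necessary for $N\le d^{k/2-1-c}$, for any constant $c>0$. When (1) holds and $N=d^n$, our memory exponent exceeds that of Pensia et al. for all $\frac k{k-2}<n<\frac k2-1$. For $n<\frac k{k-2}$, theirs is slightly larger.

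The theorems apply directly to SQ-hard instances built through (H) with $k\ge 7$. We record one example.

**Corollary 1.3 (Gaussian mixtures).** *Fix $m\ge4$ and $\varepsilon>0$, and let $d$ be sufficiently large. Suppose a one-pass algorithm distinguishes $\mathcal N(0,I_d)$, with constant advantage, from all mixtures of $m$ Gaussians with a common covariance that are $0.99$-far from it in total variation. Then it uses more than $d^{2-2/(m-1)-\varepsilon}$ bits or more than $d^{m-3}$ samples.*

An ingredient of the proof is a concentration inequality for mixtures of the $P_\theta$ (Theorem 4.1). If the mixing distribution is subgaussian at a small scale in every direction, then the likelihood ratio of the mixture has a tiny variance and a very light upper tail. No smoothness of $g$ is required.

### 1.1 Notation

A *one-pass algorithm with $B$ bits* has a fixed initial state $V_0$ and states $V_t=\phi_t(V_{t-1},x_t)$ in a set of size at most $2^B$. Its output is a function of $V_N$. The maps $\phi_t$ are arbitrary measurable functions. They and the output map may depend on a random seed, which costs no memory.

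We write $\gamma$ for the standard Gaussian measure in any dimension, and $g_\theta(x)=g(\langle\theta,x\rangle)$ for the density of $P_\theta$ with respect to $\gamma$. For a distribution $\nu$ on the unit sphere, let
$$U_\nu(x)=\mathbb E_{\theta\sim\nu}\,g_\theta(x).$$
Note that $\mathbb E_\gamma U_\nu=1$. We call $\nu$ **$\kappa$-spread** if
$$\mathbb E_{\theta\sim\nu}\exp\big(\langle\theta,u\rangle^2/\kappa\big)\le2\qquad\text{for every unit vector }u.$$

Norms of vectors are Euclidean, norms of matrices are operator norms, and logarithms are natural. Constants may depend on $k,\chi,r,\varepsilon$, but never on the algorithm. A quantity is *negligible* if it is $O(d^{-D})$ for every fixed $D$.

## 2 Related work

NGCA was introduced by Blanchard et al. (2006). Its use as a source of hardness, and the mixtures in Corollary 1.3, are due to Diakonikolas, Kane and Stewart (2017).

Steinhardt, Valiant and Wager (2016) related memory to statistical queries, and Raz (2016) proved that learning parities needs quadratic memory or exponentially many samples. Raz (2017), Garg, Raz and Tal (2018), and Beame, Oveis Gharan and Yang (2018) developed a general method that truncates the computation and bounds a high moment of a progress measure. Sharan, Sidford and Valiant (2019) adapted it to linear regression.

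The closest work to ours is that of Pensia et al. (2026), who brought this method to NGCA using truncated likelihoods. Our Lemma A.3 follows their version of the Garg–Raz–Tal argument. Their results also cover some small values of $k$, sparse directions and batched samples, which we do not treat.

Communication arguments give bounds for several passes. Dudeja and Hsu (2024) treat NGCA estimation, but their superlinear memory bounds need $A$ to be within $1/\mathrm{poly}(d)$ of the Gaussian. Garg, Hastings, Pabbaraju and Sharan (2026) treat planted detection problems, with a linear memory bound for mixtures of two Gaussians.

Two devices in our proof have precedents. Charging each sample for the information that a *later* state retains about it appears in the information cost of Braverman, Garg and Woodruff (2020). Modifying a program to remember an earlier state appears in the multi-pass bounds of Lyu, Tal, Wu and Yang (2023).

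## 3 The memory lower bound

This section describes the argument. Appendix A contains the complete analysis.

We draw $\theta=\sigma/\sqrt d$ with $\sigma$ uniform on $\{\pm1\}^d$, and set $Y=\sqrt\rho\,\sigma+Z$ with $\rho=d^{-r}$. The algorithm never sees $Y$. After discarding runs of negligible total probability, we maintain two bounds on the likelihood ratio of the memory state against the null:

- **(I)** Given $\theta$, it is at most $e^{O(h)}$, where $h=\rho d$ is large.
- **(II)** Given $Y$, it is at most $e^{L}$, where $L$ is a tiny power of $d$.

Bound (II) makes the posterior of $\theta$ spread, because $\sqrt h\,\theta=Y-Z$ and neither $Y$ nor $Z$ can be far from its prior. Each bound is then used to maintain the other.

**From (I) to (II).** By (I), two draws of $\theta$ given the state and $Y$ have inner product $O(\rho)$. A typical sample therefore multiplies the likelihood given $Y$ by at most $1+\tau$, where $\tau\approx\rho^{k/2}$. We discard the other samples. Together with spreadness, this cap lets us bound moments of the likelihood ratio of order as large as $B$. A union bound over the states then gives (II).

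**From (II) to (I).** Fix a time $T$, and let $b_t$ be the density of $x_t$ given $(V_{t-1},V_T)$ under the null. Lemma A.4 shows that, with high probability on the actual run,
$$\log(\text{likelihood ratio of }V_T\text{ given }\theta)\ \lesssim\ L+\frac Bq+\sum_{t\le T}\log\mathbb E_\gamma\big[g_\theta\,b_t^{1-1/q}\big].$$
Averaging the last expectation over $\theta\sim\nu$ gives at most $\|U_\nu\|_q$, by Hölder's inequality. For a spread $\nu$, this is extremely close to $1$ for $q$ almost as large as $h$. So (I) holds for $B$ almost as large as $h^2$.

The density $b_t$ depends on two states, so this step needs $\theta$ to be spread given the *pair* $(V_{t-1},V_T)$. We therefore prove (I) and (II) for all pairs. Triples are never needed, because the likelihood ratio of a pair given $\theta$ factors over two time intervals.

**Comparison to prior work.** The argument of Pensia et al. uses one truncation level, for the likelihood given $\theta$. That level must be low enough to exclude a useful direction, which causes the decay in $N$. They control high moments through the one-sided condition (1). In our argument, (II) excludes useful directions, so the level in (I) can be high. The cap $1+\tau$ takes the place of (1), and we derive it from (I).

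## 4 Concentration for mixture likelihood ratios

In this section, $g$ satisfies (H) with $k\ge4$, we have $d\ge3$, and
$$0\le g\le M:=2d^{8k}.$$
Lemma C.1 shows that this last assumption costs us nothing.

**Theorem 4.1 (Concentration for spread mixtures).** *There is a constant $C=C(k,\chi)$ with the following property. If $\nu$ is $\kappa$-spread, $\kappa\ge1/d$ and $C\kappa\log d\le\Delta\le1$, then*
$$\mathbb E_\gamma(U_\nu-1)^2\le\Delta^{k/2},\qquad\gamma(U_\nu>1+t)\le e^2\exp\big(-t^{4/k}/\Delta\big)\quad\text{for }0<t\le1.$$

The idea is to write the $p$-th moment of $U_\nu-1$ using $p$ independent directions. When these are nearly orthogonal, the projections of $x$ onto them consist mostly of independent Gaussian noise. Averaging over that noise smooths $g-1$, which makes it small because its low-degree Hermite coefficients vanish. We isolate this step, since we use it twice.

**Lemma 4.2.** *Let $\nu$ be any distribution on the sphere. Let $\theta_1,\dots,\theta_p$ be i.i.d. from $\nu$, with Gram matrix $I+\Gamma$. For every $0<\delta\le1/2$,*
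$$\big|\mathbb E_\gamma(U_\nu-1)^p\big|\le\big(2\chi(2\delta)^{k/2}\big)^p+M^p\,\Pr\big[\|\Gamma\|>\delta\big].$$

*Proof.* Let $f=g-1$. Then
$$\mathbb E_\gamma(U_\nu-1)^p=\mathbb E_{\theta_1,\dots,\theta_p}\ \mathbb E_{\xi\sim\mathcal N(0,I+\Gamma)}\prod_{i=1}^pf(\xi_i).$$
When $\|\Gamma\|>\delta$, we bound the inner expectation by $M^p$.

Otherwise, write $\xi=\sqrt{2\delta}\,\zeta+\sqrt{1-2\delta}\,G$, where $\zeta\sim\mathcal N(0,I+\Gamma/(2\delta))$ and $G\sim\mathcal N(0,I)$ are independent. Averaging over $G$ turns the product into $\prod_i(Tf)(\zeta_i)$, where $T$ is the Ornstein–Uhlenbeck operator with correlation $\sqrt{2\delta}$. By (H), the Hermite coefficients of $f$ vanish below degree $k$. Hence $\|Tf\|_2\le\chi(2\delta)^{k/2}$.

Let $\mu_i\in[-1/2,1/2]$ be the eigenvalues of $\Gamma/(2\delta)$. The density of $\zeta$ with respect to $\gamma$ has $L^2(\gamma)$ norm $\prod_i(1-\mu_i^2)^{-1/4}\le2^p$. By Cauchy–Schwarz, the inner expectation has absolute value at most $2^p\|Tf\|_2^p$. ∎

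*Proof of Theorem 4.1.*

**Bounding the Gram matrix.** Fix a unit vector $a\in\mathbb R^p$ and let $s_j=\sum_{i\le j}a_i\theta_i$. Let $u_j=s_j/\|s_j\|$, or a fixed unit vector if $s_j=0$. Put
$$D=\sum_{j=1}^p\langle\theta_j,u_{j-1}\rangle^2.$$
Since $\theta_j$ is independent of $u_{j-1}$, successive conditioning gives $\mathbb Ee^{D/\kappa}\le2^p$. Hence $D\le\kappa y$ except with probability $2^pe^{-y}$.

Let $R=\max_j\|s_j\|$. By Cauchy–Schwarz, for every $j$,
$$\Big|\,\|s_j\|^2-\sum_{i\le j}a_i^2\Big|=2\Big|\sum_{i\le j}a_i\langle\theta_i,s_{i-1}\rangle\Big|\le2R\sqrt D.$$
If $D\le1/4$, then $R^2\le1+R$, so $R\le2$. Taking $j=p$ gives $|a^\top\Gamma a|\le4\sqrt D$.

The unit sphere of $\mathbb R^p$ has a $1/4$-net of size at most $9^p$, and $\|\Gamma\|$ is at most twice the maximum of $|a^\top\Gamma a|$ over the net (Vershynin, 2012). So whenever $\kappa y\le1/4$,
$$\Pr\big[\|\Gamma\|>8\sqrt{\kappa y}\,\big]\le18^pe^{-y}.$$

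**Bounding the moments.** Let $1\le p\le2/\Delta$ be an integer. Set $y=10kp\log d$ and $\delta=8\sqrt{\kappa y}$. Since $p\kappa\log d\le2/C$, we have $\delta\le1/2$ for large $C$. Also $M^p18^pe^{-y}\le d^{-kp}\le\kappa^{kp/4}$. Lemma 4.2 gives, for some $C_0=C_0(k,\chi)$ and all $C\ge3C_0$,
$$\big|\mathbb E_\gamma(U_\nu-1)^p\big|\le(C_0\,p\kappa\log d)^{kp/4}\le(p\Delta/3)^{kp/4}.$$

**Variance and tail.** Taking $p=2$ gives the variance bound. For the tail, let $p$ be the largest even integer at most $t^{4/k}/\Delta$. If $p=0$, the claim is trivial. Otherwise, Markov's inequality gives
$$\gamma(U_\nu>1+t)\le3^{-kp/4}\le e^{-p}\le e^2\exp(-t^{4/k}/\Delta).\qquad∎$$

We use the theorem in the following subgamma form. Lowering the cap $\tau$ increases the range of admissible moments.

**Corollary 4.3.** *In the setting of Theorem 4.1, let $L\ge2\log M$.*

*(a) If $0<\tau\le1$ and $1\le q\le\tau^{4/k-1}/(L\Delta)$, then*
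$$\mathbb E_\gamma\min(U_\nu,1+\tau)^q\le1+q^2\Delta^{k/2}+100e^{-L}.$$

*(b) If $2\le q\le1/(L\Delta)$, then $\mathbb E_\gamma U_\nu^q\le1+q^2\Delta^{k/2}+110e^{-L}$.*

*Proof.* (a) Let $w=U_\nu-1$ and $\bar w=\min(w,\tau)$. We have $e^y\le1+y+y^2$ for $y\le1$, and $1+y+y^2>0$ for all $y$. Therefore
$$(1+\bar w)^q\le e^{q\bar w}\le1+qw+q^2w^2+\sum_{j\ge1}e^{j+1}\mathbf 1\{q\bar w>j\}.$$
The $j$-th event is empty unless $j/q<\tau$. In that case $(j/q)^{4/k}\ge(j/q)\tau^{4/k-1}\ge jL\Delta$, so the event has probability at most $e^{2-jL}$. Now take expectations, using $\mathbb E_\gamma w=0$ and $\sum_{j\ge1}e^{j+3-jL}\le100e^{-L}$.

(b) Apply (a) with $\tau=1$. The remaining contribution is at most $M^q\gamma(U_\nu>2)\le e^{qL/2}e^{2-qL}\le e^{2-L}$. ∎

## 5 Conclusion and Future Work

We have shown that matching $k-1\ge6$ moments with finite $\chi^2$-divergence forces a memory–sample tradeoff for NGCA. As $k$ grows, a one-pass algorithm must use $d^{2-O(1/k)}$ bits or $d^{k/2-O(1)}$ samples, which matches the two standard algorithms to leading order.

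For fixed $k$, our exponents are not exact. We expect that $d^{2-o(1)}$ bits are necessary whenever $N\le d^{k/2-\varepsilon}$, but we do not prove this. Our argument also gives no superlinear bound for $k\le6$. Finally, it uses the independence of each sample from the current state, so several passes will require a further idea.

## A Complete analysis of the lower bound

We now prove Theorem 1.2. Section A.1 defines rules for killing atypical runs, and Section A.2 shows that the surviving posteriors are spread. Sections A.3–A.5 bound the probability that each rule fires. Section A.6 concludes.

### A.1 Definitions

By conditioning on the seed, we may assume that the algorithm is deterministic. By Lemma C.1, we may assume that $g\le M=2d^{8k}$. This doubles $\chi$ and changes the law of the $N$ samples by $O(d^{-k})$ in total variation. Throughout, $d$ is sufficiently large.

**Parameters.** Let $\eta=\min(\varepsilon,r)/(10k)$, and set
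$$L=d^\eta,\qquad\rho=d^{-r},\qquad h=\rho d,\qquad\Delta=\frac{L^2}h,\qquad\tau=L\rho^{k/2},$$
$$q_0=\frac1{L\Delta}=\frac h{L^3},\qquad q_1=\frac{d\rho^{3-k/2}}{L^4}.$$
Since $r\le2/5$, we have $h^2/d\ge d^{1/5}$. Also $\tau,\Delta\le1$ and $L\ge2\log M$. Comparing exponents gives
$$2\le q_0\le d\le q_1\le\frac{\tau^{4/k-1}}{L\Delta},\qquad B\le q_1\le\frac{hq_0}L,\qquad Nq_1\Delta^{k/2}\le1. \tag{2}$$
In detail:

- $q_1=d^{\,1+r(k-6)/2-4\eta}$, and $\tau^{4/k-1}\ge\rho^{2-k/2}/L$.
- The inequality $q_1\le hq_0/L$ is equivalent to $r\le2/(k-2)$.
- $q_1\Delta^{k/2}=d^{\,1-k/2+r(k-3)+(k-4)\eta}$.

**The two experiments.** Let $\sigma$ be uniform on $\{\pm1\}^d$ and let $Z\sim\mathcal N(0,I_d)$ be independent of it. Put $\theta=\sigma/\sqrt d$, $Y=\sqrt\rho\,\sigma+Z$ and $\omega=(\sigma,Y)$. Let $\pi$ be the law of $Y$.

Under $\mathbb P$, given $\omega$, the samples are i.i.d. from $P_\theta$. We write $\mathbb P_\theta$ for this conditional law. Under $\mathbb P_0$, the samples are i.i.d. from $\gamma$. Since $\mathbb P_\theta\ll\mathbb P_0$, we ignore states of null probability zero.

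**Checkpointed chains.** For each $c\in\{0,\dots,N\}$, *chain $c$* is
$$W_t=(V_{\min(c,t)},V_t).$$
It has at most $4^B$ states at each time, and $W_t$ is a function of $(W_{t-1},x_t)$. All chains run on the same samples, and each is killed separately by the rules below. We suppress $c$ from the notation.

Let $S_t$ be the event that the chain survives all rules through time $t$. Let $S_t'$ and $S_t''$ be the events that it survives through Rule 1 and through Rule 2 at time $t$, respectively. Thus $S_t\subseteq S_t''\subseteq S_t'\subseteq S_{t-1}$. We set $S_0''=S_0$. Define
$$p_t(w)=\mathbb P_0(W_t=w),\qquad\lambda_t(w,y)=\frac{\mathbb P(S_t,\,W_t=w\mid Y=y)}{p_t(w)},$$
and define $\lambda_t'$ in the same way from $S_t'$. Let $\nu_{t,w,y}$ be the law of $\theta$ given $S_t$, $W_t=w$ and $Y=y$, chosen arbitrarily if $\lambda_t(w,y)=0$. Write $U_{t,w,y}=U_{\nu_{t,w,y}}$.

> **Killing rules for one chain**
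>
> **Rule 0.** At time $0$, kill if $\langle Z,\sigma\rangle>\sqrt\rho\,d$.
>
> At each time $t=1,\dots,N$, apply the following in order, as long as the chain is alive.
>
> **Rule 1.** Kill if $U_{t-1,W_{t-1},Y}(x_t)>1+\tau$.
>
> **Rule 2.** With $w=W_t$, kill if $\lambda_t'(w,Y)>e^L$ or $\mathbb P(W_t=w)>e^{2L}p_t(w)$.
>
> **Rule 3.** With $w=W_t$, kill if $\mathbb P_\theta(W_t=w)>e^{2h}p_t(w)$.

Each rule refers only to quantities determined by earlier rules, so this is a valid recursive definition. Killing is only bookkeeping and does not alter the states $V_t$. Since $\langle Z,\sigma\rangle\sim\mathcal N(0,d)$, Rule 0 fires with probability at most $e^{-h/2}$.

### A.2 Surviving posteriors are spread

We first show that Rule 2 makes every substantial part of a surviving posterior spread.

**Lemma A.1.** *Fix a chain, a time $t$ and a state $w$. Let $\mu$ be a nonnegative measure on $\omega$, of total mass at least $e^{-3L}$, such that*
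$$\mu(d\omega)\le\mathbb P(S_t'',\,W_t=w,\,d\omega)/p_t(w).$$
*Let $\nu$ be the law of $\theta$ under the normalization of $\mu$. Then $\nu$ is $(480L/h)$-spread. In particular, Theorem 4.1 and Corollary 4.3 apply to $\nu$ with our $\Delta$.*

*Proof.* By Rule 2, the $Y$-marginal of $\mu$ is at most $e^L\pi$. Since $\mu\ne0$, Rule 2 also gives $\mathbb P(W_t=w)\le e^{2L}p_t(w)$. Both facts are trivial for $t=0$. Under $\mathbb P$, the noise $Z$ is independent of $W_t$, so the $Z$-marginal of $\mu$ is at most $e^{2L}\gamma$. After normalization, each of these marginals is at most $e^{5L}$ times its prior.

Fix a unit vector $u$, and let $X$ be either $\langle Y,u\rangle$ or $\langle Z,u\rangle$. Under the prior, $\mathbb Ee^{sX}\le e^{s^2}$ for all $s$. We linearize the square with an independent standard Gaussian $G$, as in the norm bounds of Hsu, Kakade and Zhang (2012) and Gupta, Lee and Price (2023):
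$$\mathbb Ee^{X^2/8}=\mathbb Ee^{XG/2}\le\mathbb Ee^{G^2/4}=\sqrt2.$$
Since $\sqrt h\,\theta=Y-Z$, we have $h\langle\theta,u\rangle^2\le2\langle Y,u\rangle^2+2\langle Z,u\rangle^2$. By Cauchy–Schwarz,
$$\mathbb E_\nu\exp\big(h\langle\theta,u\rangle^2/32\big)\le\sqrt2\,e^{5L}.$$
Jensen's inequality with the power $1/(15L)$ now gives $\mathbb E_\nu\exp\big(h\langle\theta,u\rangle^2/(480L)\big)\le2$.

For the last claim, note that $480L/h\ge1/d$ and $\Delta\ge C(480L/h)\log d$. ∎

### A.3 Exceptional samples

Next we use Rule 3 to show that Rule 1 rarely fires.

**Lemma A.2.** *For each chain and time $t$, the probability of being killed by Rule 1 at time $t$ is negligible.*

*Proof.* The event that $S_{t-1}$ holds and $\lambda_{t-1}(W_{t-1},Y)<e^{-h}$ has probability at most $e^{-h}$. So fix $(w,y)$ with $\lambda_{t-1}(w,y)\ge e^{-h}$, and write $\nu=\nu_{t-1,w,y}$.

If $(\sigma,y)$ survives Rule 0, then $\sqrt\rho\,\langle y,\sigma\rangle\le2h$. Therefore
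$$\mathbb P(\sigma\mid Y=y)=2^{-d}\prod_i\frac{e^{\sqrt\rho\,y_i\sigma_i}}{\cosh(\sqrt\rho\,y_i)}\le2^{-d}e^{2h}.$$
By Rule 3, or trivially if $t=1$, we have $\mathbb P(S_{t-1},W_{t-1}=w\mid\omega)\le e^{2h}p_{t-1}(w)$. By Bayes' rule, $\nu$ has density at most $e^{5h}$ with respect to the uniform distribution on the cube.

By Lemma C.2, two independent draws from $\nu$ satisfy $|\langle\theta,\theta'\rangle|\le11\rho$ except with probability $2e^{-h^2/(2d)}$. Fix an even constant $p$. Lemma 4.2 with $\delta=11p\rho$, followed by Markov's inequality, gives
$$\gamma(U_\nu>1+\tau)\le\Big(\frac{2\chi(22p)^{k/2}}L\Big)^p+\Big(\frac M\tau\Big)^pp^2e^{-h^2/(2d)}.$$
As $p$ is arbitrary, this is negligible.

Given $S_{t-1}$, $W_{t-1}=w$ and $Y=y$, the sample $x_t$ has density $U_\nu\le M$ with respect to $\gamma$. So the conditional probability of being killed is at most $M\gamma(U_\nu>1+\tau)$, which is also negligible. ∎

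### A.4 The smoothed likelihood ratio

We now bound Rule 2. This is the first use of the memory bound.

**Lemma A.3.** *For each chain and time $T$, the probability of being killed by Rule 2 at time $T$ is at most $4e^{-L}$.*

*Proof.* Let $\bar U_{t,w,y}=U_{t,w,y}\mathbf 1\{U_{t,w,y}\le1+\tau\}$. Conditioning on the previous state gives
$$\lambda_t'(w',y)=\mathbb E_0\big[\lambda_{t-1}(W_{t-1},y)\,\bar U_{t-1,W_{t-1},y}(x_t)\ \big|\ W_t=w'\big]. \tag{3}$$
In particular, $\lambda_t'\le(1+\tau)e^L\le2e^L$.

For a state $w$, let $J_w=\{y:\lambda_T'(w,y)>e^L\}$. The first condition of Rule 2 kills the chain with probability
$$\sum_wp_T(w)\int_{J_w}\lambda_T'(w,y)\,d\pi(y)\le2e^L\sum_wp_T(w)\,\pi(J_w). \tag{4}$$
States with $\pi(J_w)\le e^{-2L}$ contribute at most $2e^{-L}$. We show that every other state is very unlikely under the null.

**A progress measure.** Fix $w^*$ with $\pi(J_{w^*})>e^{-2L}$. Let $f=\mathbf 1_{J_{w^*}}/\pi(J_{w^*})$, so that $f\le e^{2L}$. Define
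$$z_t(w)=\int\lambda_t(w,y)f(y)\,d\pi(y),$$
and define $z_t'$ in the same way from $\lambda_t'$. Then $z_0\le1$, $z_t\le z_t'$ and $z_T'(w^*)\ge e^L$.

Let $\nu_w$ be the law of $\theta$ under the normalization of the measure
$$\mu(d\omega)=e^{-2L}f(Y)\,\mathbb P(S_{t-1},W_{t-1}=w,d\omega)/p_{t-1}(w),$$
which has mass $e^{-2L}z_{t-1}(w)$. (If the mass is zero, choose $\nu_w$ arbitrarily.) Integrating (3) against $f$ gives
$$z_t'(W_t)\le\mathbb E_0\big[z_{t-1}(W_{t-1})\min\big(U_{\nu_{W_{t-1}}}(x_t),\,1+\tau\big)\ \big|\ W_t\big].$$

**Bounding its moments.** If $z_{t-1}(w)\le1/2$, the expression inside this expectation is at most $1$. Otherwise $\mu$ has mass at least $e^{-3L}$, so Lemma A.1 and Corollary 4.3(a) apply to $\nu_w$ with $q=q_1$. Under $\mathbb P_0$, the sample $x_t$ is independent of $W_{t-1}$. By Jensen's inequality,
$$\mathbb E_0\,z_t'(W_t)^{q_1}\le1+(1+\beta)\,\mathbb E_0\,z_{t-1}(W_{t-1})^{q_1},\qquad\beta=q_1^2\Delta^{k/2}+100e^{-L}.$$
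By (2), $N\beta\le q_1+1$. Iterating gives $\mathbb E_0\,z_T'(W_T)^{q_1}\le(N+1)e^{q_1+1}$, and so
$$p_T(w^*)\le(N+1)e^{q_1+1-q_1L}.$$

**Summing over states.** There are at most $4^B\le e^{2q_1}$ choices of $w^*$. Their total contribution to (4) is at most
$$2(N+1)\exp(L+1+3q_1-q_1L)\le e^{-L}.$$

Finally, the states satisfying the second condition of Rule 2 have total null probability at most $e^{-2L}$. Where the first condition does not fire, $\lambda_T'\le e^L$. So the second condition kills additional probability at most $e^{-L}$. ∎

### A.5 The unsmoothed likelihood ratio

It remains to bound Rule 3. For $s\le T$, let $Q_{s,T}(v,w)$ be the probability that the algorithm, started in state $v$ at time $s$ and given samples from $\gamma$, is in state $w$ at time $T$. Define $Q^\theta_{s,T}$ in the same way for samples from $P_\theta$. Let
$$\ell_{s,T}=\frac{Q^\theta_{s,T}(V_s,V_T)}{Q_{s,T}(V_s,V_T)}.$$
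Given $\theta$, the states form a Markov chain. So for chain $c$, with $s=\min(c,T)$ and $w=W_T$,
$$\mathbb P_\theta(W_T=w)/p_T(w)=\ell_{0,s}\,\ell_{s,T}. \tag{5}$$

Fix $T$. For $t\le T$ and states with $Q_{t-1,T}(v,w)>0$, define
$$b_{t,v,w}(x)=\frac{Q_{t,T}(\phi_t(v,x),w)}{Q_{t-1,T}(v,w)},\qquad\Phi_t(v,w,\theta)=\mathbb E_\gamma\big[g_\theta\,b_{t,v,w}^{\,1-1/q_0}\big].$$
Here $b_{t,v,w}$ is the null density of $x_t$ given $V_{t-1}=v$ and $V_T=w$, as in Doob's transform. In particular, $\mathbb E_\gamma b_{t,v,w}=1$.

The next lemma bounds $\ell_{s,T}$ by quantities evaluated along the actual run. This is the second use of the memory bound.

**Lemma A.4.** *Fix $s<T$ and $\theta$. With $\mathbb P_\theta$-probability at least $1-2e^{-L}$,*
$$\Big(1-\frac1{q_0}\Big)\log\ell_{s,T}\le2L+\frac B{q_0}+\sum_{t=s+1}^T\log\Phi_t(V_{t-1},V_T,\theta).$$

*Proof.* We first check that all denominators below are almost surely positive. For the $Q_{t,T}(V_t,V_T)$, this follows from $\mathbb P_\theta\ll\mathbb P_0$. If $\Phi_t(v,w,\theta)=0$, then $g_\theta(x)\,Q_{t,T}(\phi_t(v,x),w)=0$ for almost every $x$. By absolute continuity, $Q^\theta_{t-1,T}(v,w)=0$, so such a pair almost surely does not occur.

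Condition on $V_s=v$. Fix $w$, and write $Q=Q_{s,T}(v,w)>0$. For a sequence of samples, let $V_t$ be the states it produces from $v$. Consider
$$I_w=\int\mathbf 1\{V_T=w\}\prod_{t=s+1}^T\frac{g_\theta(x_t)\,b_{t,V_{t-1},w}(x_t)^{1-1/q_0}}{\Phi_t(V_{t-1},w,\theta)}\ d\gamma(x_{s+1})\cdots d\gamma(x_T),$$
where undefined factors are set to zero. Given the earlier samples, each factor integrates to at most $1$ in $x_t$. Dropping the indicator and integrating from $t=T$ downwards gives $I_w\le1$.

On the event $V_T=w$, the product of the $b_{t,V_{t-1},w}(x_t)$ telescopes to $1/Q$. Therefore
$$\mathbb E_\theta\bigg[\mathbf 1\{V_T=w\}\,\frac{Q^{1/q_0}}{\prod_t\Phi_t(V_{t-1},w,\theta)}\ \bigg|\ V_s=v\bigg]=Q\,I_w\le Q.$$
Multiply by $Q^\theta_{s,T}(v,w)/Q$, sum over $w$, and average over $v$. This gives
$$\mathbb E_\theta\bigg[\frac{\ell_{s,T}^{\,1-1/q_0}\ Q^\theta_{s,T}(V_s,V_T)^{1/q_0}}{\prod_t\Phi_t(V_{t-1},V_T,\theta)}\bigg]\le1.$$
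By Markov's inequality, the ratio is at most $e^L$ except with probability $e^{-L}$. Since $V_T$ takes at most $2^B$ values, we also have $Q^\theta_{s,T}(V_s,V_T)\ge2^{-B}e^{-L}$ except with probability $e^{-L}$. Taking logarithms proves the lemma. ∎

The checkpointed chains now control the factors $\Phi_t$.

**Lemma A.5.** *Let $F_T$ be the event that every chain survives through Rule 2 at time $T$, and yet $\ell_{s,T}>e^h$ for some $s<T$. Then $\mathbb P(F_T)$ is negligible.*

*Proof.* Let $\beta=q_0\Delta^{k/2}+110e^{-L}$. Fix $t\le T$ and consider chain $c=t-1$, whose state at time $T$ is $(V_{t-1},V_T)$. For a state $(v,w)$ of this chain, let
$$\mu(d\omega)=\mathbf 1\{\Phi_t(v,w,\theta)>1+\beta\}\ \frac{\mathbb P(S_T'',\,W_T=(v,w),\,d\omega)}{p_T(v,w)}.$$

Suppose that $\mu$ has mass at least $e^{-3L}$, and let $\nu$ be the law of $\theta$ under its normalization. By Hölder's inequality, Lemma A.1 and Corollary 4.3(b),
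$$1+\beta<\mathbb E_{\theta\sim\nu}\Phi_t(v,w,\theta)=\mathbb E_\gamma\big[U_\nu\,b_{t,v,w}^{\,1-1/q_0}\big]\le\big(\mathbb E_\gamma U_\nu^{q_0}\big)^{1/q_0}\le1+\beta.$$
This is a contradiction, so $\mu$ has mass less than $e^{-3L}$.

Multiply by $p_T(v,w)$, and sum over $(v,w)$ and over $t$. Outside an event of probability $Ne^{-3L}$, if every chain survives through Rule 2 at time $T$, then
$$\Phi_t(V_{t-1},V_T,\theta)\le1+\beta\qquad\text{for all }t\le T.$$

Now apply Lemma A.4 for all $s<T$, which excludes a further probability $2Ne^{-L}$. By (2), we have $N\beta\le2$, $B/q_0\le h/L$ and $q_0\ge2$. Hence, for every $s<T$,
$$\log\ell_{s,T}\le2\,(2L+h/L+2)\le h.\qquad∎$$

### A.6 Proof of Theorem 1.2

**Every chain survives.** Exclude the event that Rule 0, 1 or 2 ever kills some chain, and exclude all the events $F_T$. There are polynomially many chains and times. By Lemmas A.2, A.3 and A.5, we have excluded negligible probability.

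Suppose that on a remaining outcome Rule 3 kills some chain, and let $T$ be the first time this happens. Then every chain survives through Rule 2 at all times $T'\le T$. Since no $F_{T'}$ occurs, $\ell_{s,T'}\le e^h$ for all $s\le T'\le T$. By (5), Rule 3 does not fire at time $T$, a contradiction.

So every chain survives, except with negligible probability. From now on we use only chain $c=0$, which we identify with $(V_t)$.

**Testing.** Let $m_t(v)=\mathbb P(S_t,V_t=v)/p_t(v)$, and let $\nu_{t,v}$ be the law of $\theta$ given $S_t$ and $V_t=v$. Ignoring the rules at time $t$ gives
$$m_t(V_t)\le\mathbb E_0\big[m_{t-1}(V_{t-1})\,U_{\nu_{t-1,V_{t-1}}}(x_t)\ \big|\ V_t\big].$$
If $m_{t-1}(v)\ge e^{-3L}$, then Lemma A.1 and Theorem 4.1 give $\mathbb E_\gamma U_{\nu_{t-1,v}}^2\le1+\Delta^{k/2}$. For the other states we use $U_{\nu_{t-1,v}}\le M$. By Jensen's inequality,
$$\mathbb E_0\,m_t^2\le(1+\Delta^{k/2})\,\mathbb E_0\,m_{t-1}^2+M^2e^{-6L}.$$
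By (2), $N\Delta^{k/2}\le1/d$, so $\mathbb E_0\,m_N^2\le1+2/d$.

Moreover, $\mathbb E_0\,m_N=\mathbb P(S_N)$ is $1$ minus a negligible quantity. Hence $\mathbb E_0(m_N-1)^2\le3/d$. Since $\mathbb P(V_N=v)\ge p_N(v)\,m_N(v)$, the two laws of $V_N$ have total variation distance at most
$$\mathbb E_0(1-m_N)_+\le\sqrt{3/d}.$$
Adding the $O(d^{-k})$ error from Lemma C.1 proves part 1.

**Estimation.** The surviving runs with $m_N(V_N)<e^{-3L}$ have probability at most $e^{-3L}$. For every other state $v$, the law $\nu_{N,v}$ is $(480L/h)$-spread by Lemma A.1. Since $\hat\theta$ is a function of $v$, Markov's inequality gives
$$\nu_{N,v}\big(\langle\theta,\hat\theta\rangle^2>\Delta\big)\le2e^{-L/480}.$$
Finally, $\Delta=d^{-1+r+2\eta}\le d^{-1+r+\varepsilon}$. Adding the probability of being killed and the error from Lemma C.1 proves part 2. ∎

## B Gaussian mixtures and upper bounds

*Proof of Corollary 1.3.* Gauss–Hermite quadrature gives a random variable $X$ with $m$ atoms whose first $2m-1$ moments are Gaussian. For $0<s<1$, let $A$ be the law of $\sqrt{1-s^2}\,X+sG$, where $G\sim\gamma$ is independent of $X$. Its first $2m-1$ moments are also Gaussian, and its density with respect to $\gamma$ is bounded. So (H) holds with $k=2m$.

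Each $P_\theta$ is a mixture of $m$ Gaussians with common covariance $I-(1-s^2)\theta\theta^\top$. Its total variation distance from $\gamma$ equals that of $A$, which exceeds $0.99$ for a small enough constant $s$. Now apply Theorem 1.1. ∎

For completeness, we verify the two standard algorithms from the introduction. Fix $A\ne\gamma$ satisfying (H) with $k\ge3$, so that $P_\theta$ has mean zero and identity covariance.

**Storing the samples.** Choose a $1$-Lipschitz function $\psi:\mathbb R\to[-1,1]$ with $\mathbb E_A\psi-\mathbb E_\gamma\psi=4c>0$. Store $Cd\log d$ samples, with coordinates clipped to $[-d^2,d^2]$ and rounded to multiples of $1/d$. This takes $O(d^2\log^2d)$ bits. By Chebyshev's inequality, no clipping occurs with probability $1-o(1)$. Rounding changes each projection by at most $d^{-1/2}$.

Take a $(1/d)$-net of the sphere of size at most $(3d)^d$. Report "non-Gaussian" if, for some $u$ in the net, the empirical mean of $\psi(\langle u,x\rangle)$ exceeds $\mathbb E_\gamma\psi+2c$. Under the null, this has probability $o(1)$ for large $C$, by Hoeffding's inequality and a union bound. Under $P_\theta$, it happens with probability $1-o(1)$ at the net point closest to $\theta$.

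**A radial statistic.** Let $k$ be even, let $H_k$ be the $k$-th Hermite polynomial, and suppose $\mathbb E_AH_k\ne0$. Let $u,u'$ be independent and uniform on the sphere, and put $R(x)=\mathbb E_uH_k(\langle u,x\rangle)$. Then $\mathbb E_\gamma R=0$, and
$$\mathbb E_\gamma R^2=k!\,\mathbb E\langle u,u'\rangle^k=\Theta(d^{-k/2}),\qquad|\mathbb E_{P_\theta}R|=|\mathbb E_AH_k|\cdot\mathbb E\langle u,\theta\rangle^k=\Theta(d^{-k/2}).$$
By Cauchy–Schwarz and Gaussian hypercontractivity, $\mathbb E_{P_\theta}R^2\le\chi\|R\|_{L^4(\gamma)}^2=O(d^{-k/2})$. By Chebyshev's inequality, the average of $R$ over $O(d^{k/2})$ samples separates the hypotheses with probability $0.99$. Clipping the terms at $\pm d$ and rounding them to multiples of $d^{-k}$ lets us keep the running sum in $O(\log d)$ bits.

## C Useful Results

The first lemma reduces (H) to the case of a polynomially bounded density, without disturbing the moments.

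**Lemma C.1.** *Let $g$ satisfy (H), and let $d$ be sufficiently large. There is a density $\tilde g$ with the same moments of orders less than $k$ such that*
$$0\le\tilde g\le2d^{8k},\qquad\|\tilde g\|_{L^2(\gamma)}\le2\chi,\qquad\|\tilde g-g\|_{L^1(\gamma)}=O(d^{-2k}).$$

*Proof.* Let $g_+=g\,\mathbf 1\{g>d^{8k}\}$. Since $\gamma(g>d^{8k})\le d^{-8k}$, Hölder's inequality gives, for $0\le j<k$,
$$\Big|\int z^jg_+\,d\gamma\Big|\le\chi\,\|z^j\|_{L^4(\gamma)}\,d^{-2k}=O(d^{-2k}).$$
The monomials $1,z,\dots,z^{k-1}$ are linearly independent on $[-1,1]$. So there is a function $\psi$, equal to a polynomial of degree less than $k$ on $[-1,1]$ and zero elsewhere, such that
$$\int z^j\psi\,d\gamma=\int z^jg_+\,d\gamma\quad\text{for all }0\le j<k,\qquad\delta:=\|\psi\|_\infty=O(d^{-2k}).$$

Set $\tilde g=(1-\delta)(g-g_++\psi)+\delta$. It is nonnegative, since $g-g_+\ge0$ and $\psi\ge-\delta$. Its moments of orders $0,\dots,k-1$ are Gaussian by construction. The stated bounds follow from $\tilde g\le g-g_++2\delta$ and $\tilde g-g=(1-\delta)(\psi-g_+)+\delta(1-g)$. ∎

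The second lemma is a standard consequence of the Bonami–Beckner inequality (O'Donnell, 2014, Chapter 9). That inequality states that, for $0\le s\le1$ and $f:\{\pm1\}^d\to\mathbb R$,
$$\sum_{J\subseteq[d]}s^{|J|}\hat f(J)^2\le\|f\|_{1+s}^2.$$

**Lemma C.2.** *Let $\sigma,\sigma'$ be independent draws from a distribution on $\{\pm1\}^d$ with density $f\le e^H$ with respect to the uniform distribution. Then, for all $t>0$,*
$$\Pr\big[\,|\langle\sigma,\sigma'\rangle|>2H+t\,\big]\le2e^{-t^2/(2d)}.$$

*Proof.* For $a\in\mathbb R$, let $s=\tanh a$. Then $e^{a\langle\sigma,\sigma'\rangle}=(\cosh a)^d\prod_i(1+s\sigma_i\sigma_i')$, so
$$\mathbb Ee^{a\langle\sigma,\sigma'\rangle}=(\cosh a)^d\sum_Js^{|J|}\hat f(J)^2\le e^{da^2/2}\,\|f\|_{1+|s|}^2\le e^{da^2/2+2H|a|}.$$
The last step uses $\mathbb Ef^{1+|s|}\le e^{H|s|}$ and $|s|\le|a|$. Apply Markov's inequality with $a=\pm t/d$. ∎
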